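# Polynomial counterexamples to the Poincaré centre theorem in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a polynomial vector field on $\mathbb R^8=\mathbb C^4$ with linear part $\dot z=iz$ and a positive definite polynomial first integral. All its nonzero orbits are periodic, and the periods are unbounded on every level sphere. Thus a stable real analytic multicentre need not be linearizable, even topologically. We also show that every odd-dimensional sphere of dimension at least 5 has a polynomial foliation by circles of unbounded length. Non-linearizable multicentres already exist in dimension 4, and smooth stable ones in dimension 6.

## 1. Introduction

Let $X$ be a vector field near $0\in\mathbb R^{2n}=\mathbb C^n$ with $X(0)=0$, whose linear part generates a group of nondegenerate rotations. Following [V2], the origin is a *nondegenerate multicentre* if it has a neighbourhood $U$ such that $U\setminus\{0\}$ is a union of nonconstant periodic orbits. In all our examples $U=\mathbb C^n$, and the linear part is the Hopf field $H(z)=iz$.

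"Period" means minimal period, and "stable" means Lyapunov stable. We call $X$ *topologically linearizable* if a homeomorphism between neighbourhoods of $0$, fixing $0$, maps the orbit arcs of $X$ onto those of its linear part. This is weaker than orbital linearizability.

### Previous results

Planar nondegenerate centres are orbitally linearizable (Poincaré; see [V1] for the smooth case). Urabe and Sibuya [US], and Brunella and Villarini [BV], proved the same for real analytic multicentres *with bounded periods*.

A flow on a closed 3-manifold with all orbits periodic has bounded periods (Epstein [E]). This fails in dimension 5 (Sullivan and Thurston [S]) and in dimension 4 (Epstein and Vogt [EV]). Thurston's example is analytic and the Epstein–Vogt example is polynomial, but neither lives on a sphere.

Villarini [V2] gave a $C^\infty$ non-linearizable multicentre in $\mathbb R^8$, tangent to the round spheres and with unbounded periods on each small sphere. It differs from its linear part by a flat field. He asked whether there are real analytic examples and Hamiltonian examples. To our knowledge both questions have remained open, and no example was known below dimension 8. In dimension 3 there is rigidity: analytic deformations of the Hopf foliation of $S^3$ through foliations by circles are trivial [V3].

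### New results

A function on a real algebraic set is *regular* if it is a quotient of polynomials whose denominator has no zero on the set. A vector field is regular if its components are. Regular objects on a nonsingular algebraic set are real analytic.

**Theorem A.** *Let $n\ge4$ be even.*

1. *There are regular vector fields $Y,Z$ on the round sphere $S^{2n-1}$ such that, for every real $\lambda\neq0$, all orbits of $H+\lambda Y+\lambda^2Z$ are periodic and their periods are unbounded.*
2. *There is a polynomial vector field $X$ on $\mathbb R^{2n}$ with linear part $H$ and a positive definite homogeneous polynomial first integral $\Phi$. All nonzero orbits are periodic, and the periods are unbounded on every sphere $\{\Phi=\varepsilon\}$, $\varepsilon>0$.*

*In particular, $0$ is a stable nondegenerate multicentre of $X$ which is not topologically linearizable.*

So the boundedness hypothesis in [US, BV] cannot be removed, even for germs of polynomial fields.

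**Theorem B.** *For every $n\ge3$, the round sphere $S^{2n-1}$ carries a nowhere zero polynomial tangent vector field whose orbits are all periodic, with unbounded periods.*

No other sphere carries even a smooth field of this kind, by [E] and the hairy ball theorem.

**Theorem C.** *Nondegenerate multicentres that are not topologically linearizable occur for*

1. *a polynomial vector field of degree 5 on $\mathbb R^{2n}$, for every $n\ge2$;*
2. *a $C^\infty$ Hamiltonian vector field on standard symplectic $\mathbb R^4$.*

Dimension 4 is the least possible. These two examples are explicit but are not stable, and the Hamiltonian has an indefinite quadratic part.

**Theorem D.** *For every $n\ge3$ there is a stable $C^\infty$ nondegenerate multicentre in $\mathbb R^{2n}$ which is not topologically linearizable. For $n\ge4$ it can be chosen tangent to all round spheres centred at $0$, with unbounded periods on each.*

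We do not decide whether stable smooth examples exist in dimension 4, or stable analytic examples in dimension 4 or in dimensions $4m+2\ge6$.

The mechanism that closes the orbits is Thurston's (Lemma 2). The main new ingredients are a regular action of the Heisenberg algebra on $S^3\times S^1$ (Proposition 3) and a join construction that preserves regularity (Lemma 5). The proofs do not use the constructions of [V2].

## 2. Preliminaries

**Lemma 1.** *Let $0$ be a multicentre of $X$, with linear part $H$. Suppose that there are points $p\ne0$ arbitrarily near $0$ at which the period is not locally bounded. Then $X$ is not topologically linearizable.*

*Proof.* Let $h$ be a linearizing homeomorphism. For small $p\neq0$, the loop $\tau\mapsto h^{-1}(e^{i\tau}h(p))$ parametrizes the orbit of $p$. Divide $[0,2\pi]$ into $m$ closed intervals, each mapped into an open flow box of time length at most 1. The same intervals and boxes work for all $p'$ near $p$. An orbit arc contained in a flow box lies in one plaque. So the period of $p'$ is at most $m$, a contradiction. ∎

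The next lemma is the algebraic content of Thurston's example in [S].

**Lemma 2.** *Suppose that vector fields $H,C,W,Y$ and a function $e$ on a closed manifold satisfy*
$$[W,C]=2Y,\qquad [W,Y]=eH,\qquad [W,H]=0,\qquad We=0.$$
*Then $C+2RY+R^2eH$ is conjugate to $C$ for every $R\in\mathbb R$.*

*Proof.* Let $\psi_R$ be the flow of $W$. We have $\frac{d}{dR}\psi_R^*V=\psi_R^*[W,V]$ for every field $V$. Since $\operatorname{ad}_W^2C=2eH$ and $\operatorname{ad}_W^3C=0$, Taylor's formula gives $\psi_R^*C=C+2RY+R^2eH$. ∎

**Invariant denominators.** Suppose that finitely many regular functions and vector fields are invariant under a compact group of linear maps. Then they have a common denominator $g$ which is a positive *invariant* polynomial. Indeed, take any positive common denominator $g'$ and let $g$ be its average over the group. For each of the given objects $V$, the product $gV$ is the average of the polynomial object $g'V$, and so is polynomial.

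## 3. A regular Heisenberg action

Write points of $S^3\times S^1\subset\mathbb C^2\times\mathbb R^2$ as $(q;\alpha,\beta)$, and let $H=(iq;0,0)$.

**Proposition 3.** *On $S^3\times S^1$ there are regular vector fields $A,B$ and a regular function $d\not\equiv0$ such that*
$$Ad=Bd=0,\qquad [B,A]=d^2H,\qquad A=B=0\ \text{ on }\{d=0\}.$$
*All three are invariant under the flow of $H$ and under $(\alpha,\beta)\mapsto(-\alpha,-\beta)$. Moreover $d/(\alpha\beta)$ is regular.*

*Proof.* **Step 1: the base.** Let
$$\Sigma=\{(x,u)\in S^2\times\mathbb R^2:\ u_1^2+u_2^2-\sqrt2\,x_3u_1u_2=1\}.$$
Put $\delta=1-x_3^2/2>0$. The defining equation becomes $(u_2-x_3u_1/\sqrt2)^2+\delta u_1^2=1$. Hence
$$u_1=\frac{2\alpha\beta}{\alpha^2+\delta\beta^2},\qquad u_2=\frac{x_3u_1}{\sqrt2}+\frac{\alpha^2-\delta\beta^2}{\alpha^2+\delta\beta^2}\tag{1}$$
defines a regular double covering $S^2\times S^1\to\Sigma$. The set $\Sigma^\circ=\{u_1u_2\ne0\}$ is dense in $\Sigma$.

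For $j=1,2$ define polynomials
$$s_j=u_j^2,\qquad a_j=1-s_j,\qquad y_j=\sqrt2\,u_1u_2x_j,\qquad \kappa_j=a_j^2+y_j^2 .$$
On $\Sigma$ we have
$$\sqrt2\,u_1u_2\,x=\xi:=(y_1,\ y_2,\ 1-a_1-a_2).\tag{2}$$
The equation $|\xi|^2=2(1-a_1)(1-a_2)$ is equivalent to
$$\kappa_1+\kappa_2=1.\tag{3}$$
Thus $(u_1,y_1,u_2,y_2)$ identifies $\Sigma^\circ$ with the part of the hypersurface (3) in $\mathbb R^4$ where $u_1u_2\neq0$. The inverse map is given by (2). Equation (3) also gives
$$\kappa_1=s_2k_1,\qquad \kappa_2=s_1k_2,\tag{4}$$
where $k_1=1+a_2-2s_1x_2^2$ and $k_2=1+a_1-2s_2x_1^2$. By density, $k_1,k_2\ge0$ on $\Sigma$.

On $\Sigma^\circ$ consider the two Duffing oscillators
$$V_j=\tfrac12y_j\,\partial_{u_j}+u_ja_j\,\partial_{y_j}.$$
They commute and annihilate $\kappa_1$ and $\kappa_2$. We have $V_1\xi=u_1(a_1,0,y_1)$ and $V_2\xi=u_2(0,a_2,y_2)$, so
$$\det(\xi,V_1\xi,V_2\xi)=u_1u_2(a_1a_2-a_2\kappa_1-a_1\kappa_2)=u_1u_2(s_1s_2-s_1\kappa_1-s_2\kappa_2).$$
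By (2), it follows that
$$\det(x,V_1x,V_2x)=-\frac{F_0}{2\sqrt2},\qquad F_0:=\frac{\kappa_2}{s_1}+\frac{\kappa_1}{s_2}-1.\tag{5}$$

**Step 2: modifying $F_0$ by derivatives.** Put
$$r_j=\frac{\kappa_j}4+\frac{3a_jy_j^2}{8s_j},\qquad f_j=\kappa_js_j-(1-\kappa_j)r_j,\qquad F=f_1+f_2 .$$
Note that $V_2f_1=V_1f_2=0$. Direct differentiation gives
$$V_j\Big(\frac{y_j}{u_j}\Big)=a_j-\frac{y_j^2}{2s_j}=\frac12\Big(\frac{1-\kappa_j}{s_j}-s_j\Big),\qquad V_j(u_jy_j)=\frac{y_j^2}2+s_ja_j .$$
Using $1/s_j=1+a_j/s_j$, we obtain $\frac14V_j(3y_j/u_j+u_jy_j)=a_j-r_j$. Hence the function
$$\varphi_j=\frac{1-\kappa_j}{4}\Big(\frac{3y_j}{u_j}+u_jy_j\Big)-\frac{2y_j}{u_j}$$
satisfies $V_j\varphi_j=f_j+(1-\kappa_j)(1-1/s_j)$. Summing over $j$ and using (3),
$$F=F_0+V_1\varphi_1+V_2\varphi_2.\tag{6}$$

**Step 3: $F=s_1s_2G$, where $G$ is a polynomial that is positive on all of $\Sigma$.** By (4), $s_2-r_1=s_2P_1$ and $s_1-r_2=s_1P_2$, where
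$$4P_1=3-a_2+2s_1x_2^2-3a_1x_1^2$$
and $P_2$ is obtained by exchanging the indices 1 and 2. Therefore
$$F=\kappa_2(s_2-r_1)+\kappa_1(s_1-r_2)=s_1s_2G,\qquad G=k_2P_1+k_1P_2 .$$

We claim that $P_1>0$ wherever $s_1>0$. If $a_1\le0$, then $4P_1\ge2$. If $a_1>0$, then $x_1^2\le1-x_3^2$ gives
$$4P_1\ge3s_1-a_2+3a_1x_3^2 .$$
This is positive when $a_2<3s_1$. Otherwise $0<3s_1\le a_2\le1$, so $a_1\ge2/3$ and $s_2<1$. The third component of (2) then yields
$$\tfrac23a_2x_3^2\ \ge\ 2s_1s_2x_3^2=(a_2-s_1)^2\ \ge\ \tfrac49a_2^2 .$$
Thus $3a_1x_3^2\ge\frac43a_2>a_2$, which proves the claim.

Symmetrically, $P_2>0$ wherever $s_2>0$. By density, $P_1,P_2\ge0$ everywhere. Since $s_1k_2+s_2k_1=1$, at every point at least one of $k_2P_1$ and $k_1P_2$ is positive. So $G>0$.

**Step 4: lifting.** Let $x:S^3\to S^2$ be the Hopf map, and let
$$M=\{(q,u)\in S^3\times\mathbb R^2:(x(q),u)\in\Sigma\}.$$
This is a circle bundle over $\Sigma$ with generator $H$. The curvature of its connection $\langle iq,\mathrm dq\rangle$ is a nonzero constant times the pulled-back area form of $S^2$. By (5), the horizontal lifts of $V_1,V_2$ satisfy
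$$[\tilde V_1,\tilde V_2]=cF_0H$$
for a constant $c\ne0$. The horizontal lift at $q$ of a vector tangent to $S^2$ is linear in that vector and polynomial in $q$. So the components of $\tilde V_j$ are polynomials divided by powers of $u_1u_2$.

Set $L_1=\tilde V_1-c\varphi_2H$ and $L_2=\tilde V_2+c\varphi_1H$. By (6), $[L_1,L_2]=cFH$. Over $\Sigma^\circ$ define
$$B_0=\frac{L_2-L_1}{F},\qquad A_0=L_1+f_1B_0 .$$
Since $B_0f_1=-(L_1F)/F$, we get
$$[A_0,B_0]=\frac{[L_1,L_2]}F-\frac{L_1F}{F}B_0-(B_0f_1)B_0=cH .$$

Both $A_0$ and $B_0$ commute with $H$ and annihilate $\kappa_1\kappa_2$. By Step 3, their only denominators are powers of $u_1u_2$ and of the positive polynomial $G$. By (4), $u_1u_2$ divides $\kappa_1\kappa_2$. Hence $(\kappa_1\kappa_2)^{l-1}A_0$ and $(\kappa_1\kappa_2)^{l-1}B_0$ extend to regular fields on $M$ for large $l$. Put
$$d=(\kappa_1\kappa_2)^l,\qquad A=-c^{-1}d\,A_0,\qquad B=d\,B_0 .$$
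These fields vanish where $d=0$, and the required identities extend to $M$ by continuity. At $u=(1,1)$, $x=(\frac12,\frac12,\frac1{\sqrt2})$ we have $\kappa_1=\kappa_2=\frac12$, so $d\not\equiv0$.

Finally, pull everything back by the double covering $S^3\times S^1\to M$ given by (1). It is a regular local diffeomorphism, so the pulled-back fields are regular by Cramer's rule. Since $u_1$ divides $d$, the function $d/(\alpha\beta)$ is regular. ∎

## 4. Proof of Theorem A

Let $L$ be a product of round spheres of positive dimension. Let $H$ be a field on $L$ which is linear on each factor and generates a free circle action of period $2\pi$.

**Definition.** A *system* on $(L,H)$ is a triple $(d,Y,Z)$, consisting of a regular function and two regular vector fields, with the following properties.

- **(S1)** The triple is invariant under the flow of $H$ and under the antipodal map of each factor.
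- **(S2)** The function $d$ is a nonconstant first integral of $Y$ and $Z$. Its zero set is nonempty, and $Y=Z=0$ there.
- **(S3)** For $\lambda\ne0$, every orbit of $X_\lambda=H+\lambda Y+\lambda^2Z$ in $\{d\neq0\}$ is periodic with period $2\pi/(\lambda d)^2$.

On $\{d=0\}$ the orbits of $X_\lambda$ are those of $H$. Since $L$ is connected, $d$ takes arbitrarily small nonzero values. So for $\lambda\neq0$ all orbits of $X_\lambda$ are periodic, and the periods are unbounded.

**Lemma 4.** *There is a system on $S^3\times S^1\times S^1$, where $H$ is the Hopf field of the first factor.*

*Proof.* Take $A,B,d$ from Proposition 3, and let $\theta$ be the angle on the last factor. Put
$$Y_0=\cos2\theta\,A+\sin2\theta\,B,\qquad W=\cos2\theta\,B-\sin2\theta\,A.\tag{7}$$
Then $[W,\partial_\theta]=2Y_0$ and $[W,Y_0]=d^2H$.

The triple $(d,2Y_0,d^2\partial_\theta)$ satisfies (S1) and (S2); note that the antipodal map of $S^3$ belongs to the flow of $H$. On a nonzero level of $d$,
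$$X_\lambda=(\lambda d)^2\big(\partial_\theta+2RY_0+R^2d^2H\big),\qquad R=1/(\lambda d^2).$$
Lemma 2 gives (S3). ∎

**Lemma 5 (joins).** *If $L\times S^p\times S^r$ carries a system, then so does $L\times S^{p+r+1}$. Here $H$ acts on $\mathbb R^{p+1}\oplus\mathbb R^{r+1}$ by the direct sum of the two given linear fields.*

*Proof.* Let $(d,Y,Z)$ be the given system. Let $g>0$ be a common denominator that is invariant under the group in (S1).

For $(v,w)\in S^{p+r+1}$ put $t=|v|^2-|w|^2$, so that $1-t^2=4|v|^2|w|^2$. The functions $v/|v|$, $w/|w|$ and $t$ identify
$$\Omega=\{|t|<1\}\subset L\times S^{p+r+1}\qquad\text{with}\qquad L\times S^p\times S^r\times(-1,1).$$
A polynomial that is even in each of $v/|v|$ and $w/|w|$ becomes a polynomial on $L\times S^{p+r+1}$ divided by a power of $1-t^2$. Choose $N\geq1$ so that $g(1-t^2)^{N-1}$ is a polynomial, and set
$$h=g(1-t^2)^N,\qquad E=\frac{h}{h+t^{2N}} .$$
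The denominator has no zeros. So $E$ is regular on $L\times S^{p+r+1}$, and it vanishes exactly off $\Omega$.

The set $\Omega$ is foliated by the graphs
$$\Gamma_\gamma=\Big\{t/\sqrt{1-t^2}=\gamma\,g^{1/(2N)}\Big\},\qquad\gamma\in\mathbb R .$$
On $\Gamma_\gamma$ the function $E$ equals the constant $1/(1+\gamma^{2N})$. The field $H$ is tangent to these graphs. For $V=Y,Z$, the lift of $V$ tangent to the graphs is
$$\tilde V=V+\frac{Vg}{2Ng}\,t(1-t^2)\,\partial_t .$$

We have $\partial_tv=v/(2(1+t))$ and $\partial_tw=-w/(2(1-t))$. Together with the parity in (S1), this shows that $d$ and the ambient components of $\tilde Y,\tilde Z$ are polynomials divided by powers of $g$ and $1-t^2$. They are therefore polynomials divided by powers of $h$. Since $E$ is a regular multiple of $h$, for large $l$ the triple
$$(E^ld,\ E^l\tilde Y,\ E^{2l}\tilde Z)$$
extends regularly to $L\times S^{p+r+1}$ and vanishes off $\Omega$.

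This triple satisfies (S1) and (S2). On $\Gamma_\gamma$, projection conjugates the new field with parameter $\lambda$ to the old field with parameter $\lambda E^l$. This proves (S3). ∎

**Proof of Theorem A(1).** Write $n=2m$ with $m\ge2$. Lemmas 4 and 5 give a system on $S^3\times S^3$, with $H$ acting on the first factor only. If $m>2$, multiply by a factor $S^{4m-9}$ on which all fields act trivially, and apply Lemma 5 again. In either case we obtain a system on
$$S^3\times S^{4m-5}\subset\mathbb H\times\mathbb H^{m-1},\qquad H(q,w)=(iq,0).$$

The polynomial automorphism $(q,w)\mapsto(q,qw)$ carries $H$ to the field $(iq,iw)$. It also normalizes the group generated by the two antipodal maps. So we have a system for the diagonal field. One more application of Lemma 5 gives a system $(d,Y,Z)$ on $S^{4m-1}$ for the Hopf field. ∎

**Proof of Theorem A(2).** Let $g>0$ be an invariant common denominator of $Y$ and $Z$. Extend $Y,Z$ to $\mathbb C^n\setminus\{0\}$ homogeneously of degree 1.

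On the sphere, $g$ is even and the components of $gY$ and $gZ$ are odd. Multiply their homogeneous parts by suitable powers of $|z|^2$. For every large $N$, this shows that $g$ is the restriction of a form $\Phi$ of degree $2N$ for which $\Phi Y$ and $\Phi Z$ are polynomial. The form $\Phi$ is positive definite, and $H\Phi=0$.

Let $\mathcal E(z)=z$ be the Euler field. For $V=Y,Z$ put
$$\hat V=V-\frac{V\Phi}{2N\Phi}\,\mathcal E .$$
Then $\hat V\Phi=0$, and $\Phi^2\hat V$ is a homogeneous polynomial field of degree $4N+1$. Define
$$X=H+\Phi^2\hat Y+\Phi^4\hat Z .$$
This field is polynomial, has linear part $H$, and preserves $\Phi$. Radial projection conjugates its restriction to $\{\Phi=\varepsilon\}$ to the field $X_{\varepsilon^2}$ on $S^{2n-1}$. Part (1) and Lemma 1 finish the proof. ∎

As $N\to\infty$, the order of contact of $X$ with $H$ at $0$ tends to infinity. The sphere $\{\Phi=1\}$, which has radial function $g^{-1/(2N)}$, converges smoothly to the round one.

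## 5. Proof of Theorem B

Write points of $S^{2n-1}$ as $(v,w)\in\mathbb C^2\times\mathbb C^{n-2}$, and put $\rho=|v|^2$ and $\sigma=|w|^2$. In this section
$$H=(iv,0),\qquad C=(iv,iw).$$
Let $\mathcal O$ be the ring of regular functions on $S^{2n-1}$.

**Step 1: transplanting Proposition 3.** Let $g>0$ be an invariant common denominator of $A$, $B$ and $d/(\alpha\beta)$ on $S^3\times S^1$. Homogenizing with $\alpha^2+\beta^2$, we can write
$$g=g_0(q)\,\alpha^{2k}+\beta\,g_1(q;\alpha,\beta),\qquad d=\alpha\beta\,p(q;\alpha,\beta)/g .$$
Here $g$, $g_1$, $p$ are forms in $(\alpha,\beta)$ of degrees $2k$, $2k-1$, $2k-2$. Their coefficients are $H$-invariant polynomials in $q$, and $g_0>0$. With $q=v/|v|$, these coefficients become polynomials in $v$ divided by powers of $\rho$. Fix $j$ such that $\rho^jg_0$ is a polynomial, and put $h=\sigma\rho^{j+1}g_0$.

For a large integer $N$, let $b=\rho^Ng_0^2$, which is a polynomial. The formulas
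$$q=\frac v{|v|},\qquad(\alpha,\beta)=\frac{(\sigma,b)}{\sqrt{\sigma^2+b^2}},\qquad\hat w=\frac w{|w|}$$
define an $H$-equivariant diffeomorphism
$$\{\rho\sigma\ne0\}\to S^3\times\{(\alpha,\beta)\in S^1:\alpha,\beta>0\}\times S^{2n-5}.$$
Indeed, for fixed $q$ the ratio $b/\sigma$ increases from $0$ to $\infty$ with $\rho$, with positive derivative. Pull back $d,A,B$, letting $A$ and $B$ act trivially on $\hat w$.

We have
$$g(q;\sigma,b)=g_0U,\qquad U=\sigma^{2k}+\rho^Ng_0\,g_1(q;\sigma,b).$$
For large $N$, the function $U$ is a polynomial equal to 1 on $\{\rho=0\}$. It is positive elsewhere, so it is a unit of $\mathcal O$. Again for large $N$,
$$d=\sigma\rho^Ng_0\,p(q;\sigma,b)/U\ \in\ h\mathcal O .$$

For $V=A,B$, differentiating $\beta/\alpha=\rho^Ng_0^2/\sigma$ gives
$$V\rho=\frac{\rho\sigma}{N\sigma+\rho}\Big(\frac{\alpha V\beta-\beta V\alpha}{\alpha\beta}-\frac{2Vg_0}{g_0}\Big).$$
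Moreover
$$Vv=|v|\,Vq+\frac{V\rho}{2\rho}v,\qquad Vw=-\frac{V\rho}{2\sigma}w .$$
The functions $U$, $\sigma^2+b^2$ and $N\sigma+\rho$ are units of $\mathcal O$. The functions $\rho$, $\sigma$ and $g_0$ are units of $\mathcal O[1/h]$. By invariance under the two antipodal maps, no square roots occur in these formulas. Hence the components of $A$ and $B$ lie in $\mathcal O[1/h]$.

Replace $(d,A,B)$ by $(d^{l+1},d^lA,d^lB)$ with $l$ large. Then $d/\sigma$, $A/\sigma$ and $B/\sigma$ are regular on the whole sphere. The triple is invariant under $H$ and $C$, and we still have $Ad=Bd=0$ and $[B,A]=d^2H$. The function $d$ vanishes on $\{v=0\}$, but not identically.

**Step 2: the flow.** Let $\zeta_1+i\zeta_2=w_1^2/\sigma$. The functions $\zeta_1,\zeta_2$ are annihilated by $A$, $B$ and $H$, while $C\zeta_1=-2\zeta_2$ and $C\zeta_2=2\zeta_1$. Hence
$$Y=\zeta_1A+\zeta_2B,\qquad W=\zeta_1B-\zeta_2A,\qquad e=d^2(\zeta_1^2+\zeta_2^2)$$
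are regular and satisfy the hypotheses of Lemma 2. The function $e$ is a first integral of $H$, $C$ and $Y$. It vanishes on $\{v=0\}$, but not identically.

Choose $0<e_0<\max e$, and set
$$X=(e-e_0)^2\,C+2(e-e_0)\,Y+e\,H .$$
On $\{e=e_0\}$ we have $v\neq0$ and $X=e_0H$, so the orbits there are circles. On any other level of $e$, apply Lemma 2 with $R=1/(e-e_0)$. It shows that the orbits are periodic with period $2\pi/(e-e_0)^2$. These periods are unbounded.

Multiplying $X$ by a positive common denominator makes it polynomial. This preserves the orbits and changes the periods by bounded factors. ∎

## 6. Proof of Theorem C

**(1)** Put $\rho=|z_1|^2$, $w=\bar z_1z_2$ and $a=1-\operatorname{Re}w+\rho^2$. Consider the field
$$\dot z_2=iaz_2+i\rho z_1(w-1),\qquad \dot z_j=iaz_j\quad(j\ne2).$$
It has degree 5 and linear part $H$. On the invariant subspace $\{z_1=0\}$ it equals $H$.

Elsewhere $\rho$ is a positive constant of motion, and
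$$\dot w=i\rho^2(w-1).$$
So $w-1$ rotates uniformly and has mean zero over the time $T=2\pi/\rho^2$. It follows that $\int_0^Ta\,dt=2\pi$. Hence every $z_j$ with $j\ne2$ returns at time $T$, and so does $z_2=w/\bar z_1$.

The period is exactly $T$. For $w\neq1$ this is seen from the motion of $w$, and for $w=1$ from $\dot z_1=i\rho^2z_1$. Thus the period is unbounded near every point of $\{z_1=0\}$, and Lemma 1 applies.

**(2)** On $T^*\mathbb R^2$ let $J=x_1p_2-x_2p_1$. Its Hamiltonian field is $H$ in the coordinates $(x_1+ix_2,\ p_1+ip_2)$.

Where $J\ne0$, write $x=e^\tau(\cos\theta,\sin\theta)$ and $b=x\cdot p$. Then $p\cdot dx=b\,d\tau+J\,d\theta$, so these are canonical coordinates. Define
$$E(J)=e^{1/(2J^2)},\qquad I=|J|+\tfrac12\big(\tau^2+(b+E)^2\big),\qquad K=\frac{\operatorname{sgn}J}{\sqrt{\log(2+2I)}} .$$
We have $2+2I=E^2(1+\epsilon)$, where
$$\epsilon=\frac{2b}{E}+\frac{2+2|J|+\tau^2+b^2}{E^2}.$$
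Since $|x||p|\ge|J|$, on bounded sets $\tau$ and each of its derivatives are bounded by a constant times a negative power of $|J|$. So $\epsilon$ extends by zero to a smooth function that is flat along $\{J=0\}$. Therefore
$$K=J\big(1+J^2\log(1+\epsilon)\big)^{-1/2}$$
is smooth on $\mathbb R^4$, and $K-J$ is flat along $\{J=0\}$. The Hamiltonian field of $K$ has linear part $H$ and equals $H$ on $\{J=0\}$.

On $\{J\neq0\}$, the Hamiltonian flow of $I$ is
$$\dot\tau=b+E,\qquad\dot b=-\tau,\qquad\dot J=0,\qquad\dot\theta=\operatorname{sgn}J+(b+E)E'(J).$$
All its orbits have period $2\pi$, because $b+E$ has mean zero. So the orbits of $K$ are periodic with period
$$\frac{2\pi}{|dK/dI|}=2\pi(2+2I)\big(\log(2+2I)\big)^{3/2}.$$
This tends to infinity as $J\to0$ within any bounded set. Lemma 1 applies. ∎

## 7. Proof of Theorem D

If $n\ge4$, let $P=S^{2n-1}$. If $n=3$, let $P=\{1<|z|<2\}\subset\mathbb C^3$. The quotient $Q$ of $P$ by the Hopf action is $\mathbb{CP}^{n-1}$ or $\mathbb{CP}^2\times(1,2)$, respectively. In both cases $r=\dim Q-2\ge3$.

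Add a trivial handle to a smooth conic in $\mathbb{CP}^2\subset Q$. This gives an embedded torus $T$ on which the Hopf bundle has Euler number $\pm2$. The class of $T$ is divisible by 2, so its normal bundle has $w_2=0$. That bundle is oriented and has rank at least 3, so it is trivial.

Since $S^1\times\mathbb R^{r-1}$ embeds as an open subset of $\mathbb R^r$, the manifold $P$ contains an open set equivariantly diffeomorphic to
$$\mathcal N\times S^1\times\mathbb R^{r-1},\qquad \mathcal N=P|_T .$$

The circle bundle $\mathcal N\to T$ has a connection whose curvature is a nonzero constant multiple of a flat area form. The horizontal lifts $A,B$ of suitable translation fields then satisfy $[B,A]=H$. Define $Y_0$ by (7). For a smooth compactly supported function $\lambda\not\equiv0$ on $\mathbb R^{r-1}$, set
$$X^\lambda=H+2\lambda Y_0+\lambda^2\partial_\theta ,$$
and extend this field by $H$ to the rest of $P$. By Lemma 2 with $e=1$, the orbits have period $2\pi/\lambda^2$ where $\lambda\neq0$. All other orbits are Hopf circles.

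If $n\ge4$, place on the sphere of radius $R$ the dilated copy of $X^{\exp(-1/R^2)\lambda}$. The resulting field on $\mathbb C^n$ is smooth, differs from $H$ by a field that is flat at $0$, and has unbounded periods on every sphere.

If $n=3$, place a dilated copy of $X^{\varepsilon_j\lambda}$ in each shell $\{2^{-j}<|z|<2^{1-j}\}$, $j\ge1$, and use $H$ elsewhere. If the numbers $\varepsilon_j>0$ decrease fast enough, the field is smooth and differs from $H$ by a field that is flat at $0$. The spheres $\{|z|=2^{-j}\}$ are invariant, so $0$ is stable. Each shell contains a point at which the period is not locally bounded.

In both cases Lemma 1 completes the proof. ∎
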